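\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Rp}{\mathbb{R}^d_+}
\newcommand{\I}{\mathcal{I}^{\alpha,\sigma}}
\newcommand{\K}{\mathcal{K}^{\alpha,\sigma}}

\begin{document}

\title[Two-weight estimates for Laguerre potentials]
{An elementary proof of two-weight estimates for Laguerre potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p-L^q$ estimates of Nowak and Stempak, with and without power
weights, for negative powers of the Laguerre operator of convolution type. It covers all dimensions,
all $\alpha\in[-1/2,\infty)^d$ and the critical exponents. The associated bilinear form is split into
two symmetric halves by comparing the sizes of the two functions in it. Each half is then bounded by
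H\"older's inequality and one integral estimate for a Gaussian kernel. No transference, interpolation
theorem, maximal function or Euclidean fractional integration theorem is used.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For $0<\sigma<d/2$ the operator $(-\Delta)^{-\sigma}$ in $\R$ is a constant multiple of the Riesz
potential
$$
I^{2\sigma}f(x)=\int_{\R}\|x-y\|^{2\sigma-d}f(y)\,dy.
$$
Its behavior on spaces with power weights was described in \cite{SW}. The case $a=b=0$ is the
Hardy-Littlewood-Sobolev theorem.

\begin{theor}[Stein and Weiss] \label{thm:SW}
If $1<p\le q<\infty$, $a<d/p'$, $b<d/q$, $a+b\ge0$ and $2\sigma=d(\frac1p-\frac1q)+a+b>0$, then
$I^{2\sigma}$ is bounded from $L^p(\R,\|x\|^{ap}dx)$ to $L^q(\R,\|x\|^{-bq}dx)$.
\end{theor}

One-dimensional Laguerre analogues go back to Gasper, Stempak and Trebels \cite{GST} and to Kanjin and
Sato \cite{KS}. The harmonic oscillator in $\R$ was treated by Bongioanni and Torrea \cite{BT}.
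Nowak and Stempak \cite[Theorems 4.1 and 4.2]{NS1} settled the case of multi-dimensional Laguerre
expansions of convolution type, and these two theorems are the subject of this note.
Their proof has three stages. Estimates for the harmonic oscillator are first derived from \cite{BT},
Theorem \ref{thm:SW}, Kerman's weighted convolution inequality and the weighted maximal theorem. They
are then transferred to half-integer $\alpha$. Finally, a convexity principle, applied once in each
coordinate, gives the remaining $\alpha$.

Other approaches have appeared since. For $d=1$, De N\'apoli, Drelichman and Dur\'an \cite{DDD} obtained
weighted estimates within a theory of multipliers of Laplace transform type. Also for $d=1$, the
unweighted theorem was proved from pointwise bounds for the potential kernel by Nowak and Stempak
\cite{NS2}, and in a vector-valued form by Ciaurri and Roncal \cite{CR}. In any dimension, the critical
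unweighted estimate follows from the theorem of Varopoulos \cite{V} on ultracontractive semigroups.
The critical weighted estimate can be deduced, by comparing heat kernels, from the Stein-Weiss
inequality for the Dunkl transform due to Gorbachev, Ivanov and Tikhonov \cite{GIT}. The last two routes
leave the main difficulty to the theorem quoted: \cite{V} rests on a maximal theorem, and \cite{GIT}
uses Mellin convolutions, Hardy inequalities and separate arguments for $p=q$ and $p<q$.

The proof below takes from the literature only the formula for the heat kernel and the standard
asymptotics of the Bessel function $I_\nu$. Let $N$ be the homogeneous dimension of the underlying
measure. To bound $\iint K(x,y)f(y)g(x)$ for normalized $f\in L^p$ and $g\in L^{q'}$, we may by symmetry
integrate only over the set where
\begin{equation} \label{order}
\|x\|^N g(x)^{q'}\le\|y\|^N f(y)^p.
\end{equation}
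For fixed $y$ this is a pointwise bound on $g$. It does the work usually assigned to a maximal
function, and shows that the integral in $x$ is at most $Cf(y)^{p-1}$. Integration in $y$ then ends
the proof. We call this device the \emph{ordering principle}. The same computation covers $p=q$ and
$p<q$, critical and non-critical $\sigma$, and all $d$ and $\alpha$.

The idea has classical antecedents. Comparing the levels of $f^p$ and $g^{q'}$ is a step in the
layer cake proof of the Hardy-Littlewood-Sobolev inequality by Lieb and Loss \cite[Section 4.3]{LL}.
Taking the better of two bounds at each scale is Hedberg's device \cite{H}. For $p=q$ the argument is a
form of Schur's test with a power function. What we add is the choice \eqref{order}, which merges these
into a single weighted estimate.

Section \ref{sec:lag} describes the setting and states the results. All proofs are in
Section \ref{sec:order}, and Section \ref{sec:final} contains comments on related settings.

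We write $\Rp=(0,\infty)^d$, $\|x\|$ for the Euclidean norm, $|\alpha|=\alpha_1+\ldots+\alpha_d$, and
$p'$ for the exponent conjugate to $p$. The relation $X\lesssim Y$ means $X\le CY$ with $C$ depending
only on the fixed parameters (such as $d,\alpha,\sigma,p,q,a,b$), and $X\simeq Y$ means
$X\lesssim Y\lesssim X$. Integrals in $x$ or $y$ are over $\Rp$ unless indicated otherwise.

\section{Laguerre expansions of convolution type} \label{sec:lag}

Fix $d\ge1$ and $\alpha\in[-1/2,\infty)^d$, and put
$$
d\mu(x)=\prod_{i=1}^d x_i^{2\alpha_i+1}\,dx,\qquad N=2|\alpha|+2d.
$$
Then $\mu(rE)=r^N\mu(E)$ for $r>0$, so $\|x\|^{-s}$ is $\mu$-integrable near the origin when $s<N$.
The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to the measure $\mu$ on $\Rp$.
The Laguerre functions
$$
\ell_k^\alpha(x)=\prod_{i=1}^d\bigg(\frac{2\,k_i!}{\Gamma(k_i+\alpha_i+1)}\bigg)^{1/2}
L_{k_i}^{\alpha_i}(x_i^2)\,e^{-x_i^2/2},\qquad k\in\mathbb N^d,
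$$
form an orthonormal basis of $L^2(d\mu)$. They are eigenfunctions of
$$
-\Delta+\|x\|^2-\sum_{i=1}^d\frac{2\alpha_i+1}{x_i}\frac{\partial}{\partial x_i}
$$
with eigenvalues $\lambda_k=4|k|+N$. Let $\mathcal L_\alpha$ be the self-adjoint operator with this
spectral decomposition. By the Hille-Hardy formula \cite[(4.17.6)]{Leb}, the kernel of
$e^{-t\mathcal L_\alpha}$ with respect to $\mu$ is
\begin{equation} \label{heat}
G_t(x,y)=(\sinh 2t)^{-N/2}\exp\Big(-\frac{\coth 2t}{2}\big(\|x\|^2+\|y\|^2\big)\Big)
\prod_{i=1}^d z_i^{-\alpha_i}I_{\alpha_i}(z_i),
\end{equation}
where $z_i=x_iy_i/\sinh 2t$. It is positive and symmetric. The asymptotics of $I_\nu$ at $0$ and at
$\infty$, see \cite[(5.16.4), (5.16.5)]{Leb}, give for each $\nu\ge-1/2$
\begin{equation} \label{bessel}
z^{-\nu}I_\nu(z)\lesssim(1+z)^{-\nu-1/2}e^z,\qquad z>0.
\end{equation}
For $\sigma>0$ the potential kernel and the potential operator are
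$$
\K(x,y)=\frac1{\Gamma(\sigma)}\int_0^\infty G_t(x,y)\,t^{\sigma-1}\,dt,\qquad
\I f(x)=\int\K(x,y)f(y)\,d\mu(y).
$$

We prove the following two theorems. In both, boundedness includes the assertion that the integral
defining $\I f(x)$ converges absolutely for almost every $x$.

\begin{theor}[{\cite[Theorem 4.1]{NS1}}] \label{thm:unw}
Let $\sigma>0$ and $1\le p,q\le\infty$. Assume that
$$
\Big|\frac1p-\frac1q\Big|<\frac{2\sigma}N,\qquad\text{or that}\qquad
\frac1p-\frac1q=\frac{2\sigma}N\quad\text{and}\quad 1<p<q<\infty.
$$
Then $\I$ is bounded from $L^p(d\mu)$ to $L^q(d\mu)$, and for all $f\in L^p(d\mu)$
\begin{equation} \label{coeff}
\langle\I f,\ell_k^\alpha\rangle=\lambda_k^{-\sigma}\langle f,\ell_k^\alpha\rangle,
\qquad k\in\mathbb N^d.
\end{equation}
\end{theor}

\begin{theor}[{\cite[Theorem 4.2]{NS1}}] \label{thm:main}
Let $\sigma>0$, $1<p\le q<\infty$, and
\begin{equation} \label{hyp}
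a<\frac N{p'},\qquad b<\frac Nq,\qquad a+b\ge0,\qquad
2\sigma\ge N\Big(\frac1p-\frac1q\Big)+a+b.
\end{equation}
Then $\I$ is bounded from $L^p(\|x\|^{ap}d\mu)$ to $L^q(\|x\|^{-bq}d\mu)$, and \eqref{coeff} holds for
all $f\in L^p(\|x\|^{ap}d\mu)$.
\end{theor}

In \cite{NS1} the exponents are finite, and the case $\sigma\ge|\alpha|+d=N/2$ is stated separately,
with no condition linking $\sigma$ to the other parameters. That case is included above. Indeed,
$|1/p-1/q|<1$ for finite $p$ and $q$, and the first two conditions in \eqref{hyp} imply
$N(1/p-1/q)+a+b<N$. For $\sigma<N/2$ and finite exponents, our conditions are those of \cite{NS1}.

Taking $p=q=2$ in Theorem \ref{thm:unw} shows that $\I=\mathcal L_\alpha^{-\sigma}$ on $L^2(d\mu)$.
Hence for $p<\infty$ the two theorems give the unique bounded extensions of
$\mathcal L_\alpha^{-\sigma}$ to the spaces in question.

\section{Ordering principle} \label{sec:order}

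We compare the heat kernel with the dilates of a fixed kernel. For $r>0$ and $x,y\in\Rp$ let
$$
W_r(x,y)=r^{-N}\exp\Big(-\frac{\|x-y\|^2}{4r^2}\Big)
\prod_{i=1}^d\Big(1+\frac{x_iy_i}{r^2}\Big)^{-\alpha_i-1/2}.
$$
This kernel is symmetric, and $0<W_r\le r^{-N}$. The first part of the next lemma is a routine
consequence of \eqref{heat} and \eqref{bessel}; compare \cite[Section 3]{NS2} for $d=1$.

\begin{lemma} \label{lem:W}
We have
\begin{equation} \label{GW}
G_t(x,y)\lesssim e^{-dt/2}\,e^{-\tanh(t)\|x\|^2/4}\,W_{\sqrt t}(x,y),\qquad t>0,\quad x,y\in\Rp.
\end{equation}
Moreover, for each fixed real $s<N$,
\begin{equation} \label{mass}
\int W_r(x,y)\|x\|^{-s}\,d\mu(x)\lesssim(r+\|y\|)^{-s},\qquad r>0,\quad y\in\Rp.
\end{equation}
\end{lemma}

\begin{proof}
Write $S=\sinh2t$ and insert \eqref{bessel} into \eqref{heat}. Since $\coth t+\tanh t=2\coth 2t$ and
$\coth t-\tanh t=2/S$, we obtain
$$
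G_t(x,y)\lesssim S^{-d/2}\exp\Big(-\frac{\tanh t}4\|x+y\|^2-\frac{\coth t}4\|x-y\|^2\Big)
\prod_{i=1}^d(S+x_iy_i)^{-\alpha_i-1/2}.
$$
Now \eqref{GW} follows from $S\ge te^t\ge t$, $\coth t\ge1/t$ and $\|x+y\|\ge\|x\|$.

In \eqref{mass} we may assume by dilation that $r=1$. For $\|x\|\le1$ we have
$W_1(x,y)\lesssim e^{-\|y\|^2/8}\lesssim(1+\|y\|)^{-s}$, and $\|x\|^{-s}$ is integrable over this set.
For $\|x\|>1$ put $D=1+\|x-y\|$. Then
$$
\|x\|^{-s}\simeq(1+\|x\|)^{-s}\le(1+\|y\|)^{-s}D^{|s|},\qquad
x_i^2\le2x_iy_i+(x_i-y_i)^2\le2(1+x_iy_i)D^2.
$$
Raising the last inequality to the power $\alpha_i+1/2\ge0$, we see that the density of $\mu$ times the
product in $W_1$ is at most $CD^{N-d}$. So the set $\|x\|>1$ contributes at most
$$
C(1+\|y\|)^{-s}\int_{\R}(1+\|z\|)^{|s|+N-d}e^{-\|z\|^2/4}\,dz\lesssim(1+\|y\|)^{-s}. \qedhere
$$
\end{proof}

The weights are now absorbed into the kernel,
$$
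K(x,y)=\|x\|^{-b}\,\K(x,y)\,\|y\|^{-a}.
$$
The following estimate is the heart of the proof.

\begin{propo} \label{pro:key}
Assume the hypotheses of Theorem \ref{thm:main}. Let $\Lambda>0$, and let $h\ge0$ satisfy
$$
\|h\|_{q'}\le1\qquad\text{and}\qquad\|x\|^Nh(x)^{q'}\le\Lambda,\quad x\in\Rp.
$$
Then, uniformly in $h$, $\Lambda$ and $y\in\Rp$,
\begin{equation} \label{key}
\int K(x,y)h(x)\,d\mu(x)\lesssim\big(\Lambda\|y\|^{-N}\big)^{1/p'}.
\end{equation}
\end{propo}

\begin{proof}
Put $\delta=\frac1p-\frac1q=\frac1{q'}-\frac1{p'}$ and $\tau=2\sigma-N\delta-(a+b)$. The numbers $\tau$,
$a+b$ and $\delta$ are nonnegative. Since $\sigma>0$, \emph{at least one of them is positive}.

Fix $y$. By \eqref{GW} and the substitution $t=r^2$, the left-hand side of \eqref{key} is at most a
constant times
\begin{equation} \label{scales}
\|y\|^{-a}\int_0^\infty r^{2\sigma}e^{-dr^2/2}A(r)\,\frac{dr}r,\qquad
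A(r)=\int W_r(x,y)\|x\|^{-b}h(x)\,d\mu(x).
\end{equation}
Write $\rho=r+\|y\|$. The pointwise bound on $h$ and \eqref{mass} with $s=b+N/q'<N$ give
$$
A(r)\lesssim\Lambda^{1/q'}\rho^{-b-N/q'}.
$$
H\"older's inequality, the bound $W_r^q\le r^{-N(q-1)}W_r$ and \eqref{mass} with $s=bq<N$ give
$$
A(r)\lesssim r^{-N/q'}\rho^{-b}.
$$
The first bound is $v^{1/q'}$ times the second, where $v=\Lambda(r/\rho)^N$. Therefore
$$
A(r)\lesssim r^{-N/q'}\rho^{-b}\min\big(v^{1/q'},1\big)
=\Lambda^{1/p'}r^{-N\delta}\rho^{-b-N/p'}\min\big(v^\delta,v^{-1/p'}\big).
$$
Inserting this into \eqref{scales}, we get the right-hand side of \eqref{key} multiplied by
\begin{equation} \label{three}
\int_0^\infty\underbrace{r^\tau e^{-dr^2/2}}_{\phi_1}\;
\underbrace{\Big(\frac r\rho\Big)^{a+b}\Big(\frac{\|y\|}\rho\Big)^{N/p'-a}}_{\phi_2}\;
\underbrace{\min\big(v^\delta,v^{-1/p'}\big)}_{\phi_3}\,\frac{dr}r.
\end{equation}

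It remains to bound \eqref{three} independently of $y$ and $\Lambda$. Each of $\phi_1,\phi_2,\phi_3$
is uniformly bounded, so on any interval it suffices to integrate one of them. For $r\ge\|y\|$ we use
$\phi_2\le(\|y\|/r)^{N/p'-a}$, where the exponent is positive. For $r<\|y\|$ the choice depends on which
of the three numbers is positive.
\begin{itemize}
\item If $\tau>0$, then $\int_0^\infty\phi_1\,dr/r$ is a finite constant.
\item If $a+b>0$, we use $\phi_2\le(r/\|y\|)^{a+b}$.
\item If $\delta>0$, we note that $v\simeq u:=\Lambda(r/\|y\|)^N$ for $r<\|y\|$, and so
$$
\int_0^{\|y\|}\phi_3\,\frac{dr}r\lesssim\int_0^\infty\min\big(u^\delta,u^{-1/p'}\big)\frac{du}u<\infty.
$$
\end{itemize}
This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $K$ is positive, the boundedness will follow by duality once we show that
\begin{equation} \label{form}
\iint K(x,y)f(y)g(x)\,d\mu(x)\,d\mu(y)\lesssim1
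\end{equation}
for all finite-valued $f,g\ge0$ with $\|f\|_p=\|g\|_{q'}=1$. Let $E$ be the set of pairs $(x,y)$
satisfying \eqref{order}. For each $y$ with $f(y)>0$ apply Proposition \ref{pro:key} with
$\Lambda=\|y\|^Nf(y)^p$ and $h(x)=g(x)\chi_E(x,y)$. The right-hand side of \eqref{key} is then
$f(y)^{p-1}$, and hence
$$
\iint_EK(x,y)f(y)g(x)\,d\mu(x)\,d\mu(y)\lesssim\int f(y)^p\,d\mu(y)=1.
$$
Off $E$ the inequality \eqref{order} is reversed. The kernel $\K$ is symmetric, and the hypotheses of
the theorem are unchanged when $(p,q,a,b)$ is replaced by $(q',p',b,a)$. So the same argument, with
the roles of $(f,y)$ and $(g,x)$ exchanged, applies to the complement of $E$. This proves \eqref{form}.

To prove \eqref{coeff}, let $f\in L^p(\|x\|^{ap}d\mu)$. The function $\ell_k^\alpha$ is a polynomial
times a Gaussian. Since $a<N/p'$ and $b\ge-a>-N/q'$, we have $\|x\|^{-a}\ell_k^\alpha\in L^{p'}(d\mu)$
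and $\|x\|^b\ell_k^\alpha\in L^{q'}(d\mu)$. Thus $\langle|f|,|\ell_k^\alpha|\rangle$ and
$\langle\I|f|,|\ell_k^\alpha|\rangle$ are finite, and Fubini's theorem gives
$$
\langle\I f,\ell_k^\alpha\rangle
=\frac1{\Gamma(\sigma)}\int_0^\infty\langle f,e^{-t\mathcal L_\alpha}\ell_k^\alpha\rangle\,t^{\sigma-1}\,dt
=\lambda_k^{-\sigma}\langle f,\ell_k^\alpha\rangle. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unw}]
The case of equality is Theorem \ref{thm:main} with $a=b=0$. Assume then that $N|\delta|<2\sigma$, where
$\delta=1/p-1/q$, and let $f\ge0$. We use $G_t$ and $W_r$ also for the integral operators with these
kernels.

By \eqref{mass} with $s=0$, the integral of $W_r$ in either variable is bounded. For $p<\infty$,
H\"older's inequality therefore gives $(W_rf)^p\lesssim W_r(f^p)$. Integrating this, or using
$W_r(x,y)\le r^{-N}$, we get
$$
\|W_rf\|_p\lesssim\|f\|_p,\qquad\|W_rf\|_\infty\lesssim r^{-N/p}\|f\|_p.
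$$
Both bounds are immediate for $p=\infty$. We claim that
\begin{equation} \label{pq}
\|G_tf\|_q\lesssim e^{-dt/2}(1+1/t)^{N|\delta|/2}\|f\|_p,\qquad t>0.
\end{equation}
If $q\ge p$, the two bounds imply $\|W_rf\|_q\lesssim r^{-N\delta}\|f\|_p$, and \eqref{pq} follows from
\eqref{GW}. If $q<p$, we apply H\"older's inequality to \eqref{GW}, using the first bound and
$$
\big\|e^{-\tanh(t)\|x\|^2/4}\big\|_{1/|\delta|}=C(\coth t)^{N|\delta|/2}\le C(1+1/t)^{N|\delta|/2}.
$$
The right-hand side of \eqref{pq} is integrable against $t^{\sigma-1}dt$, so Minkowski's inequality
gives $\|\I f\|_q\lesssim\|f\|_p$. Identity \eqref{coeff} follows from Fubini's theorem as before, since
$\ell_k^\alpha$ belongs to $L^{p'}(d\mu)\cap L^{q'}(d\mu)$.
\end{proof}

\section{Final remarks} \label{sec:final}

The norm estimates in the other settings of \cite{NS1} follow from the two theorems by pointwise
comparisons recorded in \cite[Sections 3 and 6]{NS1}. The heat kernel of the Dunkl harmonic oscillator
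for the group $\mathbb Z_2^d$ is at most a constant times $G_t$ evaluated at $(|x_1|,\ldots,|x_d|)$ and
$(|y_1|,\ldots,|y_d|)$. For $\alpha_o=(-1/2,\ldots,-1/2)$ this covers the usual harmonic oscillator.
The heat kernel for Laguerre expansions of Hermite type, with any $\alpha\in[-1/2,\infty)^d$, is at most
a constant times the kernel \eqref{heat} of order $\alpha_o$. Thus the Hermite estimates, which were the
starting point in \cite{NS1}, become consequences.

The argument also proves Theorem \ref{thm:SW}. Take $\R$ with Lebesgue measure, $N=d$ and
$W_r(x,y)=r^{-d}\exp(-\|x-y\|^2/4r^2)$. Then \eqref{mass} holds with the same proof, and
$\int_0^\infty r^{2\sigma}W_r(x,y)\,dr/r$ is a constant multiple of $\|x-y\|^{2\sigma-d}$. In this case
$\tau=0$, so only the boundedness of $\phi_1$ is used in \eqref{three}, and the factor $e^{-dr^2/2}$ is
not needed.

The assumption $\alpha_i\ge-1/2$ enters through Lemma \ref{lem:W} and the bound $W_r\le r^{-N}$. It
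cannot be dropped, since for $d=1$ and $\alpha<-1/2$ the range of admissible $(p,q)$ is different
\cite[Theorem 2.2]{NS2}. On the other hand, \eqref{hyp} does not describe all admissible power weights,
see \cite[Section 7]{NS1}, and we have not tried to enlarge it.

\end{document}
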